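\documentclass{amsart}

\numberwithin{equation}{section}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\stmod}{stmod}
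\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Differential graded algebras are formal up to Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a DGA over a field of characteristic $p$ and $C$ a finitely generated central subalgebra of $H_*(A)$. We show that a power of the Frobenius map of $C$, depending only on $C$, is induced by a map of DGAs into $A$, and that the space of such maps becomes contractible in the limit over Frobenius. When $H_*(A)$ is commutative and finitely generated, one fixed Frobenius pullback therefore rigidifies every complex of free modules and makes every finitely generated module of finite projective dimension realizable. For every finite group scheme we obtain a tensor functor from the perfect complexes on the projective support variety to the stable module category. It realizes a fixed Frobenius pullback of every vector bundle.
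\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a differential graded algebra (DGA) over a field $k$. A module over $H_*(A)$ is called \emph{realizable} when it occurs as the homology of a differential graded $A$-module. If some map of DGAs $H_*(A)\to A$ induces the identity on homology, that is, if $A$ is formal, then base change realizes every module.

In general there is an infinite sequence of obstructions. Benson, Krause and Schwede \cite{BKS} identified the first one, and showed that it is already nontrivial for the Tate cohomology of a group of order three. Granja and Hollander \cite{GH} proved that the whole sequence can be described in two equivalent ways: by $A_n$-module structures, or by the attempt to rigidify a free resolution to a strict chain complex of $A$-modules. Each obstruction depends on the choices made at the earlier stages, so these descriptions give little control over the sequence as a whole.

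In this paper we show that in characteristic $p$ there is a single operation which rigidifies all complexes at once. For a graded commutative algebra $C$ and a power $q$ of $p$, let
\[ F\colon C^{(q)}\to C \]
be the Frobenius map $c\mapsto c^q$. Its source is $C$ with the scalars twisted and the degrees multiplied by $q$, so that $F$ is a map of graded $k$-algebras. We regard graded algebras as DGAs with zero differential. Our main result is the following.

\begin{thm}
\label{main}
Let $C$ be a finitely generated graded commutative algebra over a field $k$ of characteristic $p>0$. There is a power $q$ of $p$ such that the following statements hold for every DGA $A$ over $k$.
\begin{enumerate}[(a)]
\item If $\varphi\colon C\to H_*(A)$ is a homomorphism with central image, then $\varphi F$ is induced by a map of DGAs $C^{(q)}\to A$.
\item If two maps of DGAs $C\to A$ induce the same homomorphism, and its image is central, then they become homotopic after composition with $F\colon C^{(q)}\to C$.
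\end{enumerate}
\end{thm}

No commutativity, finiteness or boundedness is required of $A$, and $C$ may be arbitrarily singular. The theorem is deduced from Theorem \ref{discrete}, which says that in the limit over Frobenius the whole space of lifts is contractible. The twist cannot be omitted, and in characteristic zero it may happen that no subalgebra over which $H_*(A)$ is finite can be lifted (Example \ref{jacobian}).

Taking $C=H_*(A)$ gives the following statement about modules. Here $F^*$ is base change along Frobenius, which raises each entry of a matrix to the $q$-th power.

\begin{cor}
\label{realize}
Let $A$ be a DGA over a field of characteristic $p>0$ whose homology $H$ is graded commutative and finitely generated. There is a power $q$ of $p$, depending only on $H$, with the following properties.
\begin{enumerate}[(a)]
\item For every chain complex $E$ of free graded $H$-modules, $F^*E$ is the termwise homology of a strict chain complex of differential graded $A$-modules.
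\item For every finitely generated graded $H$-module $X$ of finite projective dimension, $F^*X$ is realizable.
\end{enumerate}
\end{cor}

In the language of \cite[Appendix A]{GH}, part (a) says that the Frobenius pullback of any complex of free modules extends to an infinite Postnikov system. In particular its Toda brackets of all lengths contain zero.

Because the lifts are essentially unique, they are compatible with any multiplication that $A$ may carry (Proposition \ref{monoidal}). For group cohomology this has the following consequence. Let $G$ be a finite group scheme over $k$, let $V=\Proj H^*(G,k)$ be its projective support variety, and let $\stmod(G)$ be the stable category of finite dimensional $G$-modules.

\begin{thm}
\label{groups}
There are a power $q$ of $p$ and an exact symmetric monoidal functor
\[ \rho\colon \Perf(V)\longrightarrow \stmod(G) \]
with the following properties.
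\begin{enumerate}[(a)]
\item For every perfect complex $\cE$, the support variety of $\rho(\cE)$ is the support of $\cE$.
\item For every vector bundle $\cE$, the sheaf on $V$ associated to $H^*(G,\rho(\cE))$ is the pullback of $\cE$ along the $q$-th power Frobenius of $V$.
\end{enumerate}
\end{thm}

Three earlier realization theorems are the models for this result. Carlson \cite{Ca} realized every closed subset of $V$ as a support variety. Balmer, Benson and Carlson \cite{BBC} and Balmer \cite{Ba} constructed endotrivial modules over finite groups from $p$-th power multiples of line bundles on $V$. For elementary abelian $p$-groups, Benson and Pevtsova \cite{BP} realized every vector bundle on projective space by a module of constant Jordan type, after one Frobenius pullback if $p$ is odd. Their exponent is explicit and ours is not. On the other hand, Theorem \ref{groups} treats all finite group schemes and all perfect complexes, and it does so by one functor which respects triangles and tensor products.

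The principle that Frobenius destroys homotopical information is familiar. It is the reason that high $p$-th powers survive in multiplicative spectral sequences with finitely many differentials, as in \cite{Qu}. Frobenius annihilates the higher homotopy groups of a simplicial commutative ring \cite[\S 11]{BS}, and a high power of it on the Koszul complex of a local ring factors through the residue field \cite{BILMP}. Applied directly to Theorem \ref{main}, the principle removes one obstruction at a time, at the cost of one more power of Frobenius. Since a singular algebra has infinite Hochschild dimension, this process need not end.

We avoid the difficulty by writing $C=P/I$ with $P$ polynomial. For $P$ the process is finite. We then replace $A$ by the derived centralizer of $P$, which is linear over $P$ and in which $I$ is still nilpotent. Finally we show that $P/I^s$ maps to any such algebra for large $s$. This last step uses the systems of higher homotopies of Shamash \cite{Sh} and Eisenbud \cite{Ei}. The idea of putting all the obstructions in vanishing degrees by passing to a square is taken from Burklund's work on Moore spectra \cite{Bu}.

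Our results have some limitations. We do not determine the smallest $q$, and we do not know whether it can be bounded independently of $C$. For a module of infinite projective dimension we rigidify the derived Frobenius pullback, and make no claim about the underived one. The tensor structure in Theorem \ref{groups} is a structure on triangulated categories. It would be interesting to know for which $n$ the lifts can be chosen to be maps of $E_n$-algebras; Remark \ref{noteinfty} rules out $n=\infty$.

\subsection{Conventions and Notation}

Throughout, $k$ is a field of characteristic $p>0$, and $q$ denotes a power of $p$. Algebras are unital, and undecorated tensor products are over $k$. Complexes are homological and may be unbounded. We put $M[d]_j=M_{j+d}$, and write $\Omega^\infty M$ for the space associated to $M$, so that $\pi_j\Omega^\infty M=H_j(M)$.

Elements and ideals are homogeneous. The words \emph{commutative} and \emph{central} are meant in the graded sense. A commutative algebra is \emph{even} if it is concentrated in even degrees or if $p=2$.

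We write $\Alg$ for the $\infty$-category obtained from DGAs by inverting the quasi-isomorphisms, and $\Map(B,A)$ for its mapping spaces. A \emph{map of DGAs} is a point of such a space; it can be represented by a zigzag or by an $A_\infty$-morphism. If $P$ is an even algebra, $\Alg_P$ and $\Map_P$ are defined in the same way from $P$-linear DGAs. Fibers and colimits of spaces are homotopy fibers and homotopy colimits. We often use that filtered colimits commute with fibers and with homotopy groups.

\subsection{Organization of the paper}

In Section 2 we define the spaces of lifts and give an example. In Section 3 we introduce centralizers and treat polynomial algebras. In Section 4 we use higher homotopies to pass from an algebra to its quotients by large powers of an ideal. Theorem \ref{main} and Corollary \ref{realize} are proved in Section 5. In Section 6 we consider tensor products and prove Theorem \ref{groups}.

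\section{Frobenius twists}

In this section we set up the comparison between maps of DGAs and homomorphisms on homology.

\begin{defn}
Let $C$ be a commutative algebra. The \emph{Frobenius twist} $C^{(q)}$ is obtained from $C$ by extending scalars along $\lambda\mapsto\lambda^q$ and multiplying all degrees by $q$. The \emph{Frobenius map} is
\[ F\colon C^{(q)}\to C,\qquad c\otimes\lambda\mapsto\lambda c^q. \]
The twist $X^{(q)}$ of a graded $C$-module $X$ is defined in the same way, and we put $F^*X=X^{(q)}\otimes_{C^{(q)}}C$.
\end{defn}

If $p$ is odd, elements of odd degree have square zero and are killed by $F$. In all cases $F$ is a homomorphism. We obtain a tower
\[ \cdots\to C^{(p^2)}\to C^{(p)}\to C, \]
which is natural in $C$ and compatible with tensor products.

Fix a DGA $A$. Let $\Hom^c(C,H_*A)$ be the set of homomorphisms with central image. Let $\Map^c(C,A)$ be the union of the components of $\Map(C,A)$ which induce such homomorphisms. Define
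\[
\cM(C)=\colim_q\Map^c(C^{(q)},A),\qquad
\cH(C)=\colim_q\Hom^c(C^{(q)},H_*A).
\]
Taking homology gives a map from a space to a set,
\[ h_C\colon\cM(C)\to\cH(C), \]
which is natural in $C$. We will prove that it is a weak equivalence when $C$ is finitely generated. The first observation is that nilpotent ideals make no difference.

\begin{lemma}
\label{nil}
Let $\pi\colon D\to C$ be a surjection of commutative algebras, and suppose that $a^q=0$ for every $a$ in its kernel. Then $\cM(C)\to\cM(D)$ is a weak equivalence and $\cH(C)\to\cH(D)$ is a bijection.
\end{lemma}
\begin{proof}
The map $F\colon D^{(q)}\to D$ factors as $\sigma\pi^{(q)}$ for a homomorphism $\sigma\colon C^{(q)}\to D$. Since $\pi^{(q)}$ is surjective, $\pi\sigma$ is the Frobenius map of $C$. The twists of $\pi$ and $\sigma$ therefore interleave the two towers.
\end{proof}

The next example shows why one should expect an inseparable map in Theorem \ref{main}.

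\begin{example}
\label{jacobian}
In this example the characteristic is arbitrary. Let $P=k[x,y,z]$ with generators in degree $2$, and let $H=P\oplus Pw$ with $|w|=7$ and $w^2=0$. For $f,g,h\in P$ put
\[ m_3(f,g,h)=\frac{\partial f}{\partial x}\,\frac{\partial g}{\partial y}\,\frac{\partial h}{\partial z}\,w, \]
and let $m_3$ vanish when one of its arguments lies in $Pw$. A cup product of derivations is a Hochschild cocycle, so $m_2$ and $m_3$ make $H$ an $A_\infty$-algebra. Let $A$ be a DGA quasi-isomorphic to it.

Suppose that a homomorphism $k[u_1,u_2,u_3]\to P\subset H$ is induced by a map of DGAs into $A$. The arity three equation for an $A_\infty$-morphism says that $m_3$ pulls back to a Hochschild coboundary. Evaluate on $(u_1,u_2,u_3)$ and take the alternating sum over all permutations. Coboundaries give zero, while $m_3$ gives $w$ times the Jacobian determinant. Hence the Jacobian vanishes.

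In particular, the inclusion of $P$ does not lift. In characteristic zero, the same is true of every subalgebra over which $H$ is finite, since such a subalgebra contains three algebraically independent elements of $P$.
\end{example}

\section{Centralizers and polynomial algebras}

In this section we prove that $h_P$ is a weak equivalence for an even polynomial algebra $P$. The main tool is a construction which turns a DGA under $P$ into one that is linear over $P$.

Let $P$ be any even algebra. A map of DGAs $g\colon P\to A$ makes $A$ an object of the derived category of $P\otimes P$. Its \emph{centralizer} is the Hochschild complex
\[ Z(g)=\RHom_{P\otimes P}(P,A). \]

\begin{lemma}
\label{adjunction}
The complex $Z(g)$ is a $P$-linear DGA. For $B\in\Alg_P$, the fiber over $g$ of the restriction map $\Map(B,A)\to\Map(P,A)$ is naturally equivalent to $\Map_P(B,Z(g))$.
\end{lemma}
\begin{proof}
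DGAs under $P$ are the algebra objects in the derived $\infty$-category of $P$-bimodules \cite[Corollary 3.4.1.7 and Theorem 4.4.1.28]{HA}. Restriction along the multiplication $P\otimes P\to P$ is a monoidal functor from $P$-modules to $P$-bimodules. On algebra objects it is the forgetful functor from $\Alg_P$ to DGAs under $P$. Its right adjoint is $\RHom_{P\otimes P}(P,-)$, and the right adjoint of a monoidal functor induces a right adjoint on algebra objects \cite[\S 7.3.2]{HA}.
\end{proof}

For example, if $|x|=d$, then $P\otimes k[x]$ is the free $P$-linear DGA on one generator. Thus the fiber over $g$ of
\begin{equation}
\label{addvariable}
\Map(P\otimes k[x],A)\to\Map(P,A)
\end{equation}
is $\Omega^\infty(Z(g)[d])$. Restriction along a homomorphism $P'\to P$ induces on these fibers the usual restriction map of Hochschild complexes. For $P'=k$ this is the map $Z(g)\to A$.

\begin{lemma}
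\label{centralizer}
Let $P=k[x_1,\dots,x_n]$ be an even polynomial algebra and $g\colon P\to A$ a map of DGAs.
\begin{enumerate}[(a)]
\item If $c\in P$ maps to zero in $H_*A$, then $c^{n+1}$ maps to zero in $H_*Z(g)$.
\item Suppose that $g\in\Map^c(P,A)$, and let $g_q$ be its restriction to $P^{(q)}$. Then $\colim_qZ(g_q)\to A$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\xi_i=x_i\otimes1-1\otimes x_i$. The Koszul complex on $\xi_1,\dots,\xi_n$ resolves $P$ over $P\otimes P$. So $Z(g)$ has a filtration by $P\otimes P$-modules with $n+1$ layers. The $j$-th layer is a sum of shifts of $A$, indexed by the subsets $S\subset\{1,\dots,n\}$ with $j$ elements. In the situation of (a), the element $c\otimes1$ acts as zero on the homology of every layer. Hence its $(n+1)$-st power acts as zero on $H_*Z(g)$. Applying this to the unit proves (a).

For (b), identify $P^{(q)}$ with $k[x_1^q,\dots,x_n^q]$. Since
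\[ x_i^q\otimes1-1\otimes x_i^q=\xi_i^q, \]
the complex $Z(g_q)$ is the Koszul cochain complex of $A$ on $\xi_1^q,\dots,\xi_n^q$. The map $Z(g_q)\to Z(g_{pq})$ preserves the filtrations, and on the copy of $A$ indexed by $S$ it is multiplication by $\prod_{i\in S}\xi_i^{(p-1)q}$. By centrality, each $\xi_i$ acts as zero on $H_*A$. So in the colimit only the layer with $S=\emptyset$ has any homology, and this layer is $A$.
\end{proof}

\begin{prop}
\label{polynomial}
If $P$ is an even polynomial algebra on finitely many generators, then $h_P$ is a weak equivalence.
\end{prop}
\begin{proof}
The case $P=k$ is trivial. Suppose that $P=k[x]$ with $|x|=d$. This is a free DGA, so $\Map(P,A)=\Omega^\infty(A[d])$, and $h_P$ is a bijection on components.

Consider the component of a central class $a\in H_dA$. An element $b$ of its $j$-th homotopy group, with $j\geq1$, is represented by a map $k[x]\to A\otimes C^*(S^j;k)$ sending $x$ to a class $a+b\epsilon$. Here $\epsilon$ is the generator of $H^j(S^j;k)$, so that $\epsilon^2=0$. We have
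\[ (a+b\epsilon)^p=a^p+pa^{p-1}b\epsilon=a^p. \]
Restriction to $k[x^p]$ is therefore zero on higher homotopy groups. The same applies at every stage of the tower, so $\cM(k[x])$ is discrete.

For the inductive step write $P=P'\otimes k[x]$. For powers $q$ and $r$ of $p$, consider the restriction map
\[
\Map^c(P'^{(q)}\otimes k[x]^{(r)},A)\to
\Map^c(P'^{(q)},A)\times\Map^c(k[x]^{(r)},A)
\]
as a map of spaces over $\Map^c(P'^{(q)},A)$. By the description of \eqref{addvariable}, its effect on the fibers over $g$ is
\[ \Omega^\infty(Z(g)[rd])\to\Omega^\infty(A[rd]), \]
restricted to the components lying over central classes. Lemma \ref{centralizer}(b) shows that this becomes a weak equivalence in the colimit over $q$. Now take the colimit over $r$ as well. Since the diagonal $q=r$ is cofinal, we find that
\[ \cM(P)\simeq\cM(P')\times\cM(k[x]). \]
The corresponding statement for $\cH$ is clear, and the result follows by induction.
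\end{proof}

\section{Higher homotopies}

Let $P$ be a Noetherian even algebra and $I=(f_1,\dots,f_c)$ an ideal. The goal of this section is to show that a $P$-linear DGA in whose homology $I$ is nilpotent receives an essentially unique map from the tower $\{P/I^s\}$. The characteristic plays no role here.

We will use differential graded algebras in the category of nonnegatively graded chain complexes of graded $P$-modules, and call them \emph{connective}. To distinguish the chain degree from the internal degree, we call the former the \emph{height}. Adding the two degrees turns a connective algebra into an object of $\Alg_P$.

A \emph{weak map} is a zigzag of maps of connective algebras whose backward arrows are quasi-isomorphisms. Every connective algebra maps naturally to its homology in height zero. It follows that any weak map between two quotient algebras of $P$ is homotopic to the projection.

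For $s\geq1$ consider the connective algebras
\[
K_s=\Lambda_P(e_1,\dots,e_c),\qquad
L_s=P\langle e_1,\dots,e_c\rangle,\qquad de_i=f_i^s.
\]
The first is the Koszul complex, and the second is the free associative $P$-algebra on the same generators of height one. For $s'\geq s$ there are maps $K_{s'}\to K_s$ and $L_{s'}\to L_s$ given by $e_i\mapsto f_i^{s'-s}e_i$. There are also projections
\[ L_s\to K_s\to P/(f^s), \]
where $(f^s)=(f_1^s,\dots,f_c^s)$. We will construct weak maps in the opposite direction, at the cost of increasing $s$.

We begin with the universal case. Let $Q=k[t_1,\dots,t_c]$, and let $L=Q\langle e_1,\dots,e_c\rangle$ with $de_i=t_i$. Give $t_i$ and $e_i$ \emph{weight} one. The differential preserves the weight, and also the finer multigrading by the indices $i$.

\begin{lemma}
\label{diagonal}
The homology of $L$ in height $j$ is concentrated in weight $j$.
\end{lemma}
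\begin{proof}
Write $L=Q\otimes T$ with $T=k\langle e_1,\dots,e_c\rangle$. Then $d=\sum t_i\partial_i$, where $\partial_i$ is the odd derivation of $T$ with $\partial_i(e_j)=\delta_{ij}$. If $\ell_i$ denotes left multiplication by $e_i$, we have
\[
\partial_i^2=0,\qquad
\partial_i\partial_j+\partial_j\partial_i=0,\qquad
\partial_i\ell_j+\ell_j\partial_i=\delta_{ij}.
\]
Put $T_0=T$ and $T_j=\ker\partial_1\cap\dots\cap\ker\partial_j$. The operators $\partial_j$ and $\ell_j$ preserve $T_{j-1}$, so $\partial_j$ is exact on $T_{j-1}$. Hence the complex $(k[t_j]\otimes T_{j-1},t_j\partial_j)$ has homology $T_j$.

Filtering by the degree in $t_{j+1},\dots,t_c$, which is bounded in each weight, we see that the inclusion
\[ k[t_{j+1},\dots,t_c]\otimes T_j\subset k[t_j,\dots,t_c]\otimes T_{j-1} \]
is a quasi-isomorphism. So $T_c\subset L$ is a quasi-isomorphism. On $T_c$ the height and the weight agree.
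\end{proof}

\begin{lemma}
\label{homotopies}
For every $s\geq 1$ there is a weak map $K_{2s}\to L_s$.
\end{lemma}
\begin{proof}
Let $K$ be the Koszul complex of $Q$ on $t_1^2,\dots,t_c^2$. Let $M$ be the free associative $Q$-algebra on generators $z_\alpha$ of height $2|\alpha|-1$ and weight $2|\alpha|$, where $\alpha$ runs over the nonzero elements of $\mathbb{N}^c$. Writing $\varepsilon_i$ for the standard basis vectors, set
\[
dz_{\varepsilon_i}=t_i^2,\qquad
dz_\alpha=-\sum_{\beta+\gamma=\alpha}z_\beta z_\gamma
\quad\text{for }|\alpha|\geq2.
\]
In terms of the series $z=\sum z_\alpha u^\alpha$ in central variables $u_i$, this reads $dz=\sum t_i^2u_i-z^2$, which shows that $d^2=0$.

There is a map $M\to K$ sending the $z_{\varepsilon_i}$ to the exterior generators and the other $z_\alpha$ to zero. Modulo $(t_1,\dots,t_c)$, it is the standard quasi-isomorphism from the cobar complex computing $\Ext_{k[u_1,\dots,u_c]}(k,k)$ to the exterior algebra. Both sides are free over $Q$, and the $(t_1,\dots,t_c)$-adic filtration is finite in each weight. Hence $M\to K$ is a quasi-isomorphism.

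We define a map $M\to L$, preserving the multigrading, by induction on $|\alpha|$. Send $z_{\varepsilon_i}$ to $t_ie_i$. If $|\alpha|=r\geq2$, the image of $dz_\alpha$ has already been defined. It is a cycle of height $2r-2$ and weight $2r$, so it is a boundary by Lemma \ref{diagonal}. Send $z_\alpha$ to a chain that bounds it.

Finally, apply base change along the map $Q\to P$ given by $t_i\mapsto f_i^s$ to the zigzag $K\leftarrow M\to L$. Its terms are bounded below complexes of free $Q$-modules, so the left arrow remains a quasi-isomorphism.
\end{proof}

The next lemma is the only place in this section where the Noetherian hypothesis is needed. We use the following standard consequence of the Artin--Rees lemma \cite[\S 2]{Gr}: for every $n$ there is an $n'\geq n$ such that $K_{n'}\to K_n$ is zero on homology in all positive heights.

\begin{lemma}
\label{artinrees}
For every $n\geq1$ there are an $m\geq n$ and a weak map $P/(f^m)\to K_n$.
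\end{lemma}
\begin{proof}
For a connective algebra $B$ let $\tau_iB=B/(B_{>i}+dB_{i+1})$, where the subscripts refer to height. If $i\geq1$, the cycles of height $i$ in $\tau_iB$ form a differential ideal $J_i(B)\cong H_i(B)$, and
\[ \tau_iB/J_i(B)\to\tau_{i-1}B \]
is a quasi-isomorphism. If a map $B'\to B$ is zero on $H_i$, then $\tau_iB'\to\tau_iB$ kills $J_i(B')$. It therefore gives a weak map $\tau_{i-1}B'\to\tau_iB$.

Choose $n=n_0\leq n_1\leq\dots\leq n_c$ so that each map $K_{n_{j+1}}\to K_{n_j}$ is zero on homology in positive heights. We obtain weak maps
\[
P/(f^{n_c})=\tau_0K_{n_c}\to\tau_1K_{n_{c-1}}\to\dots\to\tau_cK_{n_0}=K_n,
\]
as required.
\end{proof}

\begin{prop}
\label{thickening}
Let $Z$ be a $P$-linear DGA such that each $f_i$ is nilpotent in $H_*Z$. Then $\colim_s\Map_P(P/I^s,Z)$ is weakly contractible.
\end{prop}
\begin{proof}
We may replace the ideals $I^s$ by the cofinal family $(f^s)$. Take any $s$ such that all the $f_i^s$ vanish in $H_*Z$.

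The space $\Map_P(L_s,Z)$ is the product over $i$ of the spaces of nullhomotopies of $f_i^s$ in $Z$. It is nonempty, and the choice of a point identifies it with
\[ \prod_i\Omega^\infty\bigl(Z[s|f_i|+1]\bigr). \]
Restrict along $L_{2s}\to L_s$, and use the image of the chosen point to make the corresponding identification for $L_{2s}$. The restriction map is then multiplication by $f_i^s$ on the $i$-th factor. So its image lies in one component, and it is zero on all homotopy groups.

By Lemmas \ref{homotopies} and \ref{artinrees} there is, for some $m\geq 4s$, a sequence of weak maps
\[ P/(f^m)\to K_{4s}\to L_{2s}\to L_s\to K_s\to P/(f^s). \]
The composite is homotopic to the projection. Consequently $\Map_P(P/(f^m),Z)$ is nonempty, and the transition map
\[ \Map_P(P/(f^s),Z)\to\Map_P(P/(f^m),Z) \]
has image in one component and is zero on all homotopy groups. This holds for all large $s$, so the colimit is weakly contractible.
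\end{proof}

\section{Formality and realizability}

In this section we combine the results of the previous two sections to prove Theorem \ref{main}. We then apply it to modules.

\begin{thm}
\label{discrete}
Let $A$ be a DGA and $C$ a finitely generated commutative algebra. Then
\[
h_C\colon\colim_q\Map^c(C^{(q)},A)\to\colim_q\Hom^c(C^{(q)},H_*A)
\]
is a weak equivalence.
\end{thm}
\begin{proof}
If $p$ is odd, the ideal generated by the elements of odd degree is killed by the $p$-th power map. By Lemma \ref{nil} we may therefore assume that $C$ is even. Write $C=P/I$, where $P$ is an even polynomial algebra on finitely many generators.

Let $g\in\Map^c(P,A)$. By Lemma \ref{adjunction}, the fiber over $g$ of
\[ \colim_s\Map^c(P/I^s,A)\to\Map^c(P,A) \]
is $\colim_s\Map_P(P/I^s,Z(g))$. If no power of $I$ maps to zero in $H_*A$, the fiber is empty. Otherwise the generators of $I$ are nilpotent in $H_*Z(g)$ by Lemma \ref{centralizer}(a), and the fiber is contractible by Proposition \ref{thickening}. In other words, the square
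\[
\begin{array}{ccc}
\colim_s\Map^c(P/I^s,A)&\longrightarrow&\Map^c(P,A)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
\colim_s\Hom^c(P/I^s,H_*A)&\longrightarrow&\Hom^c(P,H_*A)
\end{array}
\]
is homotopy cartesian.

The same argument applies to $P^{(q)}$ and its ideal $I^{(q)}$, and $P^{(q)}/(I^{(q)})^s=(P/I^s)^{(q)}$. Taking the colimit over $q$, we obtain a homotopy cartesian square whose right vertical map is $h_P$. This is a weak equivalence by Proposition \ref{polynomial}. Hence so is the left vertical map
\[ \colim_s\cM(P/I^s)\to\colim_s\cH(P/I^s). \]
By Lemma \ref{nil}, all the transition maps in these two colimits are weak equivalences. So this map is equivalent to $h_{P/I}=h_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bijectivity of $h_C$ on components gives (a) and (b) with a power $q$ that may depend on $A$ and on the given maps. If a conclusion holds for one power of $p$, it holds for all larger ones. It remains to make $q$ uniform.

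Suppose that no $q$ works in (a). For each $q$ choose a counterexample $(A_q,\varphi_q)$, and let $A=\prod_qA_q$. The $\varphi_q$ define a homomorphism $\varphi\colon C\to H_*A=\prod_qH_*A_q$ with central image. For some $q$, the homomorphism $\varphi F$ is induced by a map $C^{(q)}\to A$. Composing with the projection to $A_q$ gives a contradiction. The same argument, applied to pairs of maps, proves (b).
\end{proof}

\begin{remark}
The lifts are natural up to a further twist. Suppose that $u\colon A\to A'$ is a map of DGAs with commutative homology, and that $\psi\colon C\to C'$ is a homomorphism between finitely generated subalgebras of $H_*A$ and $H_*A'$ which is induced by $u$. By Theorem \ref{main}(b), lifts of the Frobenius maps of $C$ and $C'$ commute with $u$ and $\psi$ up to homotopy once $q$ has been increased. This applies, for example, to restriction in group cohomology.
\end{remark}

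To realize modules we need to know that Frobenius preserves finite resolutions. For commutative rings in the ungraded sense this is a theorem of Peskine and Szpiro \cite{PS}. We include their argument in order to allow elements of odd degree. It relies on their acyclicity lemma \cite[Lemme I.1.8]{PS}: over a Noetherian local ring, a complex $0\to N_\ell\to\dots\to N_0$ of finitely generated modules is exact in positive degrees if each $N_i$ has depth at least $i$ and the homology in positive degrees has finite length.

\begin{lemma}
\label{peskineszpiro}
Let $H$ be a finitely generated commutative algebra and $E$ a finite resolution of a graded $H$-module $X$ by finitely generated projectives. Then $F^*E$ is a resolution of $F^*X$.
\end{lemma}
\begin{proof}
Let $R$ be the subalgebra of elements of even degree, or all of $H$ if $p=2$. It is Noetherian and central, and $H$ is finite over it. We forget the gradings. The functor $F^*$ is then base change along a ring endomorphism of $H$, and it commutes with localization at primes of $R$.

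Suppose that $F^*E$ has homology in positive degrees, and localize at a minimal prime of the support of this homology. Then $H$ becomes a local ring and this homology has finite length. After discarding a contractible summand, we may assume that $E$ is a minimal free resolution, say of length $\ell$.

Let $t$ be the depth of $H$ over $R$, and let $\bar H$ be the quotient of $H$ by an $H$-regular sequence of length $t$ in the maximal ideal of $R$. The Koszul complex shows that $\Tor_i^H(X,\bar H)=0$ for $i>t$. If $\ell>t$, the last differential of $E\otimes_H\bar H$ is therefore injective. This is impossible, because its entries lie in the radical and $\bar H$ has nonzero socle. So $\ell\leq t$. The nonzero terms of $F^*E$ have depth $t$, and the acyclicity lemma gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{realize}]
Theorem \ref{main} gives a map of DGAs $H^{(q)}\to A$ which induces $F$. Represent it by a differential graded $H^{(q)}$-$A$-bimodule $B$ which is quasi-isomorphic to $A$ as a right module. If $E$ is a chain complex of free graded $H$-modules, then
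\[ E^{(q)}\otimes_{H^{(q)}}B \]
is a strict chain complex of differential graded $A$-modules. Its termwise homology is $F^*E$. This proves (a).

For (b), let $E$ be a finite resolution of $X$ by finitely generated graded projectives, and form the same complex. The spectral sequence of its total complex has $E^2$-term $H_*(F^*E)$. By Lemma \ref{peskineszpiro} this is $F^*X$, concentrated in filtration zero. So the homology of the total complex is $F^*X$.
\end{proof}

\section{Tensor products and finite group schemes}

So far we have used only the statement about components in Theorem \ref{discrete}. In this section we use the statement about fundamental groups to make the lifts compatible with tensor products. We write $D(A)$ for the derived category of $A$.

\begin{prop}
\label{monoidal}
Let $A$ be an $E_\infty$-algebra over $k$, let $C$ be a finitely generated commutative algebra, and let $\varphi\colon C\to H_*A$ be a homomorphism. For large $q$ there is a map of DGAs $g\colon C^{(q)}\to A$ inducing $\varphi F$ for which the functor
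\[ -\otimes^{L}_{C^{(q)}}A\colon D(C^{(q)})\to D(A) \]
admits a symmetric monoidal structure. If $A$ is only an $E_2$-algebra, the functor admits a monoidal structure.
\end{prop}
\begin{proof}
Both $A$ and $C^{(q)}$ are commutative algebra objects of $\Alg$. Hence they are symmetric pseudomonoids in the homotopy $2$-category of $\Alg$. Choose $g$ by Theorem \ref{main}, and write $\mu$ for the multiplication maps.

To make $g$ a morphism of symmetric pseudomonoids, we need a unit constraint and a path
\[ \gamma\colon\mu(g\otimes g)\simeq g\mu \]
in $\Map((C\otimes C)^{(q)},A)$. The unit constraint exists and is unique because $\Map(k,A)$ is contractible. The path $\gamma$ is subject to associativity, symmetry, and left and right unitality. Each of these four conditions says that a certain loop in $\Map((C^{\otimes j})^{(q)},A)$, with $j\leq3$, is nullhomotopic.

Since $H_*A$ is commutative, Theorem \ref{discrete} applies to all components of these spaces. The maps $\mu(g\otimes g)$ and $g\mu$ agree on homology, so $\gamma$ exists after increasing $q$. The Frobenius maps are strict maps of commutative algebras. Thus increasing $q$ again replaces the four loops by their images under the transition maps, and by Theorem \ref{discrete} these eventually become nullhomotopic.

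The assignment sending a DGA to its $\infty$-category of modules, and a map to base change, is a symmetric monoidal functor to presentable $k$-linear $\infty$-categories \cite[\S 4.8.5]{HA}. It carries $(g,\gamma)$ to the required structure on the functor between homotopy categories.

An $E_2$-algebra is an associative algebra object of $\Alg$, and its homology is commutative. The same proof applies to it, with the symmetry condition omitted.
\end{proof}

Now let $G$ be a finite group scheme, and let $A=\RHom_G(k,k)$. This is the endomorphism algebra of a tensor unit, so it is an $E_\infty$-algebra. The perfect $A$-modules form a symmetric monoidal category equivalent to the thick subcategory of $D^b(G)$ generated by $k$. The category $\stmod(G)$ is the quotient of $D^b(G)$ by the perfect complexes, and it is idempotent complete.

Let $C$ be the even degree part of $H=H^*(G,k)$, or all of $H$ if $p=2$. By the theorem of Friedlander and Suslin \cite{FS}, the algebra $C$ is finitely generated, and $\Ext^*_G(M,N)$ is a finitely generated $C$-module for all $M,N\in D^b(G)$. By definition $V=\Proj C$, and the support variety of $M$ is the support of $\Ext_G^*(M,M)$. We write $C^+$ for the ideal of elements of positive cohomological degree.

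\begin{proof}[Proof of Theorem \ref{groups}]
Let $\Perf^{gr}(C)$ be the category of perfect complexes of graded $C$-modules, where the modules are required to lie in even degrees if $p$ is odd. Twisting and totalization are symmetric monoidal. So Proposition \ref{monoidal} gives an exact symmetric monoidal functor
\[
\rho_0\colon\Perf^{gr}(C)\to D^b(G),\qquad
\rho_0(E)=\Tot(E^{(q)})\otimes^L_{C^{(q)}}A.
\]
It sends a free module of rank one to a shift of $k$, and multiplication by $c\in C$ to multiplication by $c^q$.

Suppose that the homology of $E$ is finite dimensional. Then each $c\in C^+$ acts nilpotently on $E$, and hence on $M=\rho_0(E)$. For every $N\in D^b(G)$, the finitely generated $C$-module $\Ext^*_G(M,N)$ is therefore finite dimensional. It follows that $M$ is perfect.

Let $\cV$ be the quotient stack of $\Spec C\setminus\{C^+\}$ by the action of $\mathbb{G}_m$ defined by the grading, which we halve if $p$ is odd. By the localization theorem of Thomason and Neeman \cite{Ne}, $\Perf(\cV)$ is the idempotent completion of the quotient of $\Perf^{gr}(C)$ by the complexes with finite dimensional homology. So $\rho_0$ induces an exact symmetric monoidal functor $\Perf(\cV)\to\stmod(G)$. We define $\rho$ to be its composite with pullback along the projection $\pi\colon\cV\to V$.

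To prove (a), choose equations $c_1,\dots,c_r$ for the support of $\cE$, all of the same sufficiently divisible degree. They are then sections of a line bundle on $V$. Let $\mathcal{K}$ be their Koszul complex. By Thomason's classification \cite{Th}, perfect complexes on $V$ with the same support generate the same thick tensor ideal. Hence $\rho(\cE)$ and $\rho(\mathcal{K})$ generate the same thick tensor ideal, and so have the same support variety. Up to a shift, $\rho(\mathcal{K})$ is the tensor product of the cones of the classes $c_i^q$. The support variety of this Koszul object is the common zero locus of the $c_i$.

To prove (b), let $c\in C^+$. Since $E[1/c]$ is the telescope of $c$ acting on $E$, there is an isomorphism
\begin{equation}
\label{localize}
H^*(G,\rho_0(E))[1/c]\cong
H^*\bigl(\Tot(E[1/c]^{(q)})\otimes^L_{C^{(q)}}A\bigr).
\end{equation}
It is natural in $E$ and compatible with replacing $c$ by a multiple. Both sides are cohomological functors which vanish on complexes with finite dimensional homology. So \eqref{localize} extends to all objects of $\Perf(\cV)$.

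Let $U\subset V$ be the affine open set where $c$ does not vanish. Its coordinate ring $\mathcal{O}(U)$ is the degree zero part of $C[1/c]$, and also of $H[1/c]$. If $\cE$ is a vector bundle, the localization of $\pi^*\cE$ at $c$ is the projective module $\cE(U)\otimes_{\mathcal{O}(U)}C[1/c]$. For this object, \eqref{localize} becomes
\[ H^*(G,\rho(\cE))[1/c]\cong\cE(U)\otimes_{\mathcal{O}(U)}H[1/c], \]
where $\mathcal{O}(U)$ acts on $H[1/c]$ through $q$-th powers. The degree zero part of the right hand side is the module of sections over $U$ of the Frobenius pullback of $\cE$. These isomorphisms are compatible as $c$ varies, which proves (b).
\end{proof}

Since $\rho$ is monoidal, it sends line bundles to invertible objects of $\stmod(G)$, that is, to endotrivial modules. By (b), the kernel of the resulting homomorphism on Picard groups is killed by $q$. For finite groups, an injection of this kind after inverting $p$ is the theorem of \cite{Ba}.

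\begin{remark}
\label{noteinfty}
The map $g$ in Proposition \ref{monoidal} cannot in general be chosen to be a map of $E_\infty$-algebras. Let $A$ be the mod $p$ cochains of a space with a non-nilpotent cohomology class $x$ of positive even degree, and let $C=\mathbb{F}_p[x]$. The Steenrod operation $P^0$ (or $Sq^0$ if $p=2$) acts as the identity on the cohomology of $A$. It acts as zero on the generator of the strictly commutative algebra $C^{(q)}$. An $E_\infty$-map lifting $F$ would therefore force $x^q=0$.
\end{remark}

\end{document}
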